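\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\APPT}{\mathcal{APPT}}
\newcommand{\ASEP}{\mathcal{ASEP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Schmidt number and separability of APPT states]{Schmidt number and separability\\ of absolutely PPT states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an open problem whether every absolutely PPT (APPT) state on $\C^p\otimes\C^q$ is separable. We prove that, in all dimensions, every APPT state has Schmidt number at most two.

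When $p$ and $q$ are comparable, we also prove that APPT is exactly equivalent to absolute separability for all states whose largest and smallest eigenvalues have ratio at most $1+c$, where $c>0$ depends only on a bound for $q/p$. As a consequence, a random induced state conditioned to be APPT is absolutely separable with probability $1-O(1/pq)$, uniformly in the dimension of the environment. In particular, the ratio of the volumes of the two sets tends to one.
\end{abstract}
\maketitle

\section{Introduction}

A state $\rho$ on $\C^d=\C^p\otimes\C^q$, with $2\leq p\leq q$, is \emph{absolutely separable} if $U\rho U^*$ is separable for every unitary $U$ \cite{KZ}. This is a property of the spectrum, and Knill's problem \cite{Knill} asks which spectra have it. The corresponding problem for the positive partial transpose (PPT) was solved by Hildebrand \cite{Hil}, who described the \emph{absolutely PPT} states by linear matrix inequalities. Collins, Nechita and Ye \cite{CNY} used this description to show that a random induced state becomes APPT when the dimension of its environment is of order $p^2d$.

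Much of the interest of the set $\APPT$ comes from the conjecture that it equals the set $\ASEP$ of absolutely separable states \cite{AJR}. Johnston \cite{Joh} proved this for $p=2$, and it is open for $p\geq3$; see \cite{AKW} for a recent account. Two main sufficient conditions for absolute separability are available in general dimension. They are $\tr\rho^2\leq 1/(d-1)$, due to Gurvits and Barnum \cite{GB}, and $\lambda_{\max}/\lambda_{\min}\leq (p+1)/(p-1)$, due to Kondra et al.\ \cite{Kon}. Volumes of the corresponding sets of spectra are studied in \cite{AKW,Tran}.

We first ask how entangled an APPT state can be. The \emph{Schmidt number} of $\rho$ is the least $k$ such that $\rho$ is a mixture of pure states of Schmidt rank at most $k$ \cite{TH}, so the conjecture says that APPT states have Schmidt number one. The PPT property alone gives little, since PPT states on $\C^p\otimes\C^p$ can have Schmidt number $p-O(\sqrt p)$ \cite{JL}. Spectral bounds on the Schmidt number are studied in \cite{AMRS,AL,MMGM}. For APPT states on $\C^p\otimes\C^p$, the work of An and Lee \cite{AL} gives the bound $p-1$. Our first result removes the dependence on the dimension.

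\vskip 2mm
\noindent{\bf Theorem A.} {\em For all $p$ and $q$, every APPT state on $\C^p\otimes\C^q$ has Schmidt number at most two.}
\vskip 2mm

In fact a single quadratic inequality on the eigenvalues suffices (Theorem \ref{thm:SN}). Our second result proves the conjecture itself on a neighbourhood of the maximally mixed state whose relative size does not shrink with the dimension.

\vskip 2mm
\noindent{\bf Theorem B.} {\em For every $K\geq1$ there is $c_K>0$ with the following property. If $q\leq Kp$ and all eigenvalues of the state $\rho$ lie in $[(1-c_K)/d,(1+c_K)/d]$, then $\rho$ is absolutely separable if and only if it is APPT.}
\vskip 2mm

Hildebrand's inequalities therefore solve Knill's problem for these spectra, boundary cases included. For comparison, the criterion of \cite{Kon} applies to a window of relative width of order $1/p$. The neighbourhood in Theorem B contains almost all APPT states, in the following sense. Let $\mu_{d,s}$ be the law of the state obtained by tracing out $\C^s$ from a uniformly random pure state on $\C^d\otimes\C^s$.

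\vskip 2mm
\noindent{\bf Theorem C.} {\em For every $K\geq1$ there is $C_K$ such that, whenever $q\leq Kp$ and $s\geq d$,
\[
1-\frac{C_K}{d}\leq\frac{\mu_{d,s}(\ASEP)}{\mu_{d,s}(\APPT)}\leq1.
\]
In particular, taking $s=d$, the same bounds hold for the ratio of the Hilbert--Schmidt volumes of $\ASEP$ and $\APPT$.}
\vskip 2mm

The error here is relative, so the statement remains informative far below the threshold of \cite{CNY}, where both events are very unlikely. We do not settle the full conjecture. In particular, the case of two qutrits remains open, and our proof gives no numerical value for $c_K$.

Throughout, $|\cdot|$ is the Euclidean norm of a vector, and $\|\cdot\|$ and $\|\cdot\|_2$ are the operator and Hilbert--Schmidt norms of a matrix. We write $\tr_1,\tr_2$ for the partial traces over the first and second factors, and $\Gamma$ for the partial transpose on the second factor. For Hermitian $W$ we put $W[\xi]=\langle\xi,W\xi\rangle$. Separability and Schmidt number are also used for unnormalized positive matrices.

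Section \ref{sec:gauss} is probabilistic, and proves a separability theorem by means of Gaussian product vectors. Section \ref{sec:SN} extracts two spectral inequalities from the APPT property and proves Theorem A, without using Section \ref{sec:gauss}. Theorems B and C are proved in Section \ref{sec:compare}.

\section{Gaussian product vectors and separability}\label{sec:gauss}

For $M\geq1$ and $c>0$, let $\K(M,c)$ be the set of matrices $\sigma\geq0$, on bipartite spaces of any dimensions, such that
\[
\|\sigma-I\|_2\leq M,\qquad \|\sigma^\Gamma-I\|\leq c.
\]
The Gurvits--Barnum theorem \cite{GB} says that a Hermitian $\sigma$ with $\|\sigma-I\|_2\leq1$ is separable. We show that the radius can be arbitrarily large if $c$ is small.

\begin{theorem}\label{thm:sep}
For every $M\geq1$ there is $c(M)>0$, independent of the dimensions, such that every element of $\K(M,c(M))$ is separable.
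\end{theorem}

The matrix $\sigma$ may be singular, so approximating it by separable matrices is not enough. We first prove an approximate statement that also applies to forms which are only nearly nonnegative (Lemma \ref{lem:approx}). We then show that the kernel of $\sigma$ can be removed at the price of passing to such a form (Lemma \ref{lem:kernel}). The idea of isolating a few exceptional directions comes from the regularity lemmas for Gaussian polynomials \cite{DS,Kane}.

\subsection{Preliminaries and notation}
We identify $N=\sum_l e_l\otimes n_l\in\C^p\otimes\C^q$ with the $p\times q$ matrix with rows $n_l^T$. Thus $N^T\bar z=\sum_l\bar z_ln_l$, and $\|N\|$ is the largest Schmidt coefficient of $N$. Put $T_N=\tr_1\kb NN$. Then
\[
\|T_N\|=\|(\kb NN)^\Gamma\|=\|N\|^2.
\]
If $z\in\C^p$ is a standard complex Gaussian vector, the Wick formula shows that
\begin{equation}\label{eq:mean}
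z\otimes N^T\bar z\quad\text{has mean $N$ and covariance $I\otimes T_N$.}
\end{equation}

Let $a\in\C^p$ and $b\in\C^q$ be independent standard complex Gaussian vectors. For a Hermitian $V$ with $q\times q$ blocks $V_{jk}$, put
\[
V(a)=\sum_{j,k}\bar a_ja_kV_{jk},\qquad f_V(a,b)=V[a\otimes b]=\langle b,V(a)b\rangle.
\]
The Wick formula gives $\E f_V=\tr V$ and
\begin{equation}\label{eq:L2}
\E f_V^2=(\tr V)^2+\|\tr_1V\|_2^2+\|\tr_2V\|_2^2+\|V\|_2^2,
\end{equation}
as well as $\E\|V(a)\|_2^2=\|\tr_1V\|_2^2+\|V\|_2^2$. We shall use hypercontractivity \cite[Chapter 5]{Jan}: on Hilbert space valued Gaussian polynomials, each $L^r$ norm with $1\leq r<\infty$ is equivalent to the $L^2$ norm, with constants depending only on $r$ and the degree.

We argue along sequences, in which the dimensions may vary, and we omit the index. The symbols $O(\cdot)$ and $o(\cdot)$ refer to the sequence. Call a sequence of Hermitian matrices $V$ \emph{almost nonnegative} if $\E f_V^2=1$ and the negative part $(f_V)_-$ tends to zero in probability. By hypercontractivity, $(f_V)_-$ then tends to zero in every $L^r$, and
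\begin{equation}\label{eq:trace}
\liminf\tr V=\liminf\E|f_V|>0.
\end{equation}

\subsection{A block decomposition}\label{sec:block}
Fix $M$, and let $\sigma=I+Y\in\K(M,c)$ with $c\to0$. Put $\delta=c^{1/5}$. Let $B_0\subset\C^q$ be spanned by the eigenvectors of $\tr_1Y^2$ with eigenvalue greater than $\delta^2$, so that $r=\dim B_0\leq M^2\delta^{-2}$. Let $P_0$ be the projection onto $\C^p\otimes B_0$, let $P_1=I-P_0$, and write $Y_{ij}=P_iYP_j$.

We have $\|Y_{ij}^\Gamma\|\leq c$. Hence $Y_{00}$ is an $r\times r$ array of blocks of norm at most $c$, and
\begin{equation}\label{eq:Y00}
\|Y_{00}\|\leq r\|Y_{00}\|\leq r^2c=o(1).
\end{equation}
So $\sigma_{00}=P_0+Y_{00}$ is eventually invertible on the range of $P_0$. Its Schur complement
\[
S=P_1+Y_{11}-Y_{10}\sigma_{00}^{-1}Y_{01}
\]
is positive semidefinite.

Call $Z$ \emph{flat} if $Z=P_1YL$ with $\|L\|=O(1)$. For instance, $Y_{10}$ and $S-P_1$ are flat. If $Z$ and $Z'$ are flat, then
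\begin{equation}\label{eq:flat}
\|Z\|_2=O(1),\qquad\|\tr_1ZZ^*\|=o(1),\qquad\|(ZZ'^*)^\Gamma\|=o(1).
\end{equation}
The first two bounds follow from $ZZ^*\leq\|L\|^2P_1Y^2P_1$. For the third, note that the two partial transposes have the same norm. In terms of $q\times q$ blocks, for unit vectors $(\xi_j)$ and $(\zeta_i)$, the Cauchy--Schwarz inequality gives
\[
\Big|\sum_{i,j,k}\langle Z_{ik}^*\xi_j,Z_{jk}'^{\,*}\zeta_i\rangle\Big|^2\leq\|\tr_1ZZ^*\|\,\|\tr_1Z'Z'^*\|.
\]
The second bound in \eqref{eq:flat} also implies that $\|Z\xi\|=o(1)$ for unit vectors $\xi$, because $T_{Z\xi}\leq\tr_1ZZ^*$.

\begin{lemma}\label{lem:factor}
There is a flat $H$ such that $\|H^\Gamma\|=o(1)$ and
\[
\|\sigma-(I+H)(I+H)^*-Y_{00}\|_2=o(1).
\]
\end{lemma}

\begin{proof}
The Hermitian matrix $D=S^{1/2}-P_1=(S-P_1)(S^{1/2}+I)^{-1}$ is flat, and
\[
2D=Y_{11}-Y_{10}\sigma_{00}^{-1}Y_{01}-D^2.
\]
So $\|D^\Gamma\|=o(1)$ by \eqref{eq:flat}. Take $H=Y_{10}+D$. The difference in the statement is then $Y_{10}(\sigma_{00}^{-1}-P_0)Y_{01}$, and \eqref{eq:Y00} concludes the proof.
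\end{proof}

\subsection{Almost nonnegative forms}

\begin{lemma}\label{lem:approx}
If $V$ is almost nonnegative and $\sigma\in\K(M,c)$ with $M$ fixed and $c\to0$, then $\liminf\tr V\sigma\geq0$.
\end{lemma}

\begin{proof}
Since $\|V\|_2\leq1$, it suffices to treat separately the two terms $(I+H)(I+H)^*$ and $Y_{00}$ of Lemma \ref{lem:factor}.

We start with the first. Fix $0<\theta<1$ and $R>0$. Let $z\in\C^p$ and $w\in\C^q$ be further independent standard Gaussian vectors, and put $v=a\otimes b$. Given $N$, set
\[
a'=a+\theta z,\qquad b'=b+\theta w+\theta^{-1}N^T\bar z,\qquad\Phi(N)=\E_{z,w}f_V(a',b').
\]
By \eqref{eq:mean} and phase invariance, $\Phi(N)$ is the trace of $V$ against
\[
\kb{v+N}{v+N}+(I+\theta^{-2}aa^*)\otimes T_N+\theta^2(I\otimes bb^*+aa^*\otimes I)+\theta^4I.
\]
For $N=Hv$, the Wick formula gives
\[
\E T_N=\tr_1HH^*,\qquad\E(aa^*\otimes T_N)=I\otimes\tr_1HH^*+F,
\]
where $F$ has blocks $F_{jk}=\sum_iH_{ik}H_{ij}^*$. If $\tilde H$ is the partial transpose of $H$ on the first factor, then $F$ is a partial transpose of $\tilde H\tilde H^*$. Hence $\|F\|_2\leq\|H^\Gamma\|\|H\|_2=o(1)$. Also $\|\tr_1HH^*\|_2^2\leq\|\tr_1HH^*\|\|H\|_2^2=o(1)$. Using \eqref{eq:L2}, we obtain
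\begin{equation}\label{eq:upper}
\E\Phi(Hv)\leq\tr V(I+H)(I+H)^*+3\theta^2+o(1).
\end{equation}

Now let $N=Hv$ if $|Hv|\leq R$, and $N=0$ otherwise. We have
\[
|\Phi(Hv)-\Phi(0)|\leq2|Vv||Hv|+\big(2+\theta^{-2}\|V(a)\|_2\big)|Hv|^2.
\]
By hypercontractivity the right side has $L^2$ norm $O(\theta^{-2})$. Since $\P(|Hv|>R)=O(R^{-2})$, it follows that
\begin{equation}\label{eq:trunc}
|\E\Phi(Hv)-\E\Phi(N)|=O(\theta^{-2}R^{-1}),
\end{equation}
with a constant depending only on $M$.

Put $u=\theta^{-2}N^T\bar z$ and $J=\exp(2\operatorname{Re}\langle u,w\rangle-|u|^2)$. Translating $w$ gives
\[
\E\Phi(N)=\E\big(J\,f_V(a+\theta z,b+\theta w)\big).
\]
Choose $\alpha>0$ with $\alpha(1+\alpha)\theta^{-4}R^2\leq1/2$. Then
\[
\E J^{1+\alpha}=\E e^{\alpha(1+\alpha)|u|^2}=\E\det\big(I-\alpha(1+\alpha)\theta^{-4}T_N\big)^{-1}\leq2.
\]
The variable $f_V(a+\theta z,b+\theta w)$ has the law of $(1+\theta^2)^2f_V(a,b)$. So H\"older's inequality gives $\E\Phi(N)\geq-o(1)$. Combine this with \eqref{eq:upper} and \eqref{eq:trunc}, let $R\to\infty$, and then let $\theta\to0$. This proves $\liminf\tr V(I+H)(I+H)^*\geq0$.

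We turn to $Y_{00}$. Consider the $p\times p$ Hermitian matrices
\[
Z_b=(I\otimes b)^*Y_{00}(I\otimes b)-\tr_2Y_{00},\qquad V_b=(I\otimes b)^*V(I\otimes b).
\]
They satisfy $\E\tr Z_bV_b=\tr VY_{00}$, $\E\|Z_b\|_2^2\leq M^2$ and $\E\|V_b\|_2^2\leq1$. Moreover $\E\|Z_b\|\leq2r\|Y_{00}\|=o(1)$. Fix $t,R>0$, and let $\Omega$ be the event that $t\|Z_b\|\leq1/2$ and $\|Z_b\|_2\leq R$. Then $\P(\Omega^c)\leq M^2R^{-2}+o(1)$.

Given $b$, let $a'$ be a centered complex Gaussian vector with covariance $I+t\mathbf 1_\Omega Z_b$. Its density with respect to the law of $a$ has second moment
\[
\det(I-t^2\mathbf 1_\Omega Z_b^2)^{-1}\leq e^{2t^2R^2}.
\]
Therefore
\[
\tr V+t\,\E(\mathbf 1_\Omega\tr Z_bV_b)=\E f_V(a',b)\geq-o(1).
\]
As $\tr Z_bV_b$ is bounded in $L^2$, we get $\liminf\tr VY_{00}\geq-1/t-O(1/R)$. Let $t,R\to\infty$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Fix $k\geq0$. For $1\leq i,j\leq k$, let $N_i$ and $\psi_i$ be vectors with
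\[
|N_i|=1,\qquad\|N_i\|=o(1),\qquad|\psi_i|=O(1),\qquad\langle\psi_i,N_j\rangle=\delta_{ij}.
\]
Suppose that $\E f_V^2=1$, that $VN_i=0$ for all $i$, and that $V[v]\geq0$ for every product vector $v$ orthogonal to all the $\psi_i$. Then $V$ is almost nonnegative.
\end{lemma}

\begin{proof}
Put $\beta_i=N_i^T\bar a$, so that $\E|\beta_i|^2=1$. Write $N_i=\sum_le_l\otimes n_l$. Wick ordering gives
\[
V(a)\beta_i=\sum_{j,m,l}{:}\bar a_ja_m\bar a_l{:}\,V_{jm}n_l+(\tr_1V)\beta_i+\sum_j\bar a_j\sum_mV_{jm}n_m.
\]
The last term vanishes because $VN_i=0$. The other two are orthogonal in $L^2$, so
\begin{equation}\label{eq:small}
\E|V(a)\beta_i|^2\leq\big(2\|V\|_2^2+\|\tr_1V\|_2^2\big)\|N_i\|^2=o(1).
\end{equation}

By \eqref{eq:mean}, the matrix $(\langle\psi_i,a\otimes\beta_j\rangle)_{i,j}$ tends to the identity in probability. The numbers $\langle\psi_i,a\otimes b\rangle$ are bounded in $L^2$. With probability tending to one, we can therefore find $t_1,\dots,t_k$, bounded in probability, such that $a\otimes(b+\sum_jt_j\beta_j)$ is orthogonal to every $\psi_i$. On this event $f_V(a,b+\sum_jt_j\beta_j)\geq0$.

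By \eqref{eq:small} and the independence of $a$ and $b$, the quantities $\langle b,V(a)\beta_j\rangle$ and $\langle\beta_i,V(a)\beta_j\rangle$ tend to zero in probability. Hence so does $f_V(a,b+\sum_jt_j\beta_j)-f_V(a,b)$.
\end{proof}

\subsection{Exact separability}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Suppose that there is a sequence of entangled $\sigma\in\K(M,c)$ with $c\to0$. We use the notation of Section \ref{sec:block}, and regard $S$ as acting on the range of $P_1$.

Choose an orthonormal eigenbasis of $S$, and let $N_1,N_2,\dots$ be its vectors with eigenvalue less than $1/2$. Since $S-P_1$ is flat, there are $O(1)$ of them and $\|N_i\|=o(1)$. The matrix $S$ is a convex combination of the matrices obtained by moving each of these eigenvalues to $0$ or to $1/2$. Correspondingly, $\sigma$ is a convex combination of positive semidefinite matrices of the form $\sigma+\sum_it_i\kb{N_i}{N_i}$ with $|t_i|\leq1/2$. At least one of them, say $\tau$, is entangled.

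Relabel so that $N_1,\dots,N_k$ are the vectors whose eigenvalue was moved to $0$. Passing to a subsequence, we may assume that $k$ is constant. The kernel of $\tau$ is spanned by
\[
\psi_i=N_i-\sigma_{00}^{-1}Y_{01}N_i,\qquad1\leq i\leq k,
\]
and these vectors satisfy $|\psi_i|=O(1)$ and $\langle\psi_i,N_j\rangle=\delta_{ij}$.

Put $\hat\tau=\tau+\sum_{i\leq k}\kb{N_i}{N_i}$. Its corner $\sigma_{00}$ and its Schur complement $\hat S$ are both eventually at least $1/2$. Moreover
\[
\hat\tau=L(\sigma_{00}\oplus\hat S)L^*,\qquad L^{\pm1}=I\pm Y_{10}\sigma_{00}^{-1}.
\]
Hence $\hat\tau\geq\eta I$ for some $\eta\in(0,1)$ depending only on $M$. Since $\|(\kb{N_i}{N_i})^\Gamma\|=o(1)$, the matrix $\sigma'=(\hat\tau-\eta I)/(1-\eta)$ belongs to $\K(M',c')$ with $M'$ fixed and $c'\to0$.

By the separation theorem, there is a Hermitian $W$ which is nonnegative on product vectors and satisfies $\tr W\tau<0$. The map $T=I-\sum_{i\leq k}\kb{N_i}{\psi_i}$ annihilates $N_1,\dots,N_k$ and fixes the range of $\tau$ pointwise. So $T\hat\tau T^*=\tau$, and $V=T^*WT$ satisfies $\tr V\hat\tau<0$. In particular $V\neq0$, and we rescale it so that $\E f_V^2=1$.

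Lemma \ref{lem:kernel} shows that $V$ is almost nonnegative. By \eqref{eq:trace} and Lemma \ref{lem:approx},
\[
\liminf\tr V\hat\tau=\liminf\big(\eta\tr V+(1-\eta)\tr V\sigma'\big)>0,
\]
which is a contradiction.
\end{proof}

\begin{remark}
The condition on $\|\sigma^\Gamma-I\|$ cannot be replaced by $\sigma^\Gamma\geq0$, for any $M>1$. On $\C^3\otimes\C^3$, let $A=\kb{00}{12}+\kb{01}{20}$ and
\[
\sigma_\e=I-(1-\e^2)\kb{00}{00}-\e\kb{11}{11}+\e(A+A^*),\qquad0<\e<1.
\]
Both $\sigma_\e$ and $\sigma_\e^\Gamma$ are positive semidefinite, with null vectors $|00\rangle-\e|12\rangle$ and $|00\rangle-\e|21\rangle$ respectively. Every vector $x\otimes y$ in a separable decomposition would thus satisfy $|x_1y_2|=|x_2y_1|$. Summing over the decomposition would give
\[
1=\sum|x_1y_2|^2=\sum|x_1y_1||x_2y_2|\leq\sqrt{1-\e}.
\]
So $\sigma_\e$ is entangled, although $\|\sigma_\e-I\|_2\to1$ as $\e\to0$.
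\end{remark}

\section{The Schmidt number of APPT states}\label{sec:SN}

\subsection{Two spectral consequences of absolute PPT}
Let $\lambda_1\geq\dots\geq\lambda_d$ be the eigenvalues of an APPT state $\rho$. Label any $p^2$ of them as $\lambda_{ij}$, with $1\leq i,j\leq p$. Then, for all $x_1,\dots,x_p\geq0$,
\begin{equation}\label{eq:Hil}
\sum_{i<j}|\lambda_{ij}-\lambda_{ji}|\,x_ix_j\leq\sum_i\lambda_{ii}x_i^2.
\end{equation}
This is the necessity part of Hildebrand's criterion \cite{Hil}. It holds because the partial transpose of a pure state with Schmidt coefficients $x_i$ has eigenvalues $x_i^2$ and $\pm x_ix_j$ for $i<j$, the others being zero.

\begin{proposition}\label{prop:spec}
Every APPT state satisfies
\begin{gather}
\sum_{j=1}^{p-1}(\lambda_j-\lambda_{d-j})^2\leq4\lambda_{p-1}\lambda_d,\label{eq:star}\\
\|d\rho-I\|_2\leq13\sqrt{q/p}.\label{eq:HS}
\end{gather}
\end{proposition}

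\begin{proof}
Take $\lambda_{pp}=\lambda_d$, and $\lambda_{jp}=\lambda_j$, $\lambda_{pj}=\lambda_{d-j}$ for $j<p$. All remaining eigenvalues are at most $\lambda_{p-1}$. So \eqref{eq:Hil} gives
\[
x_p\sum_{j<p}(\lambda_j-\lambda_{d-j})x_j\leq\lambda_dx_p^2+\lambda_{p-1}\sum_{j<p}x_j^2,
\]
and \eqref{eq:star} follows by optimizing over $x$.

Next, $x=(1,1,0,\dots,0)$ gives $\lambda_1\leq\lambda_{d-2}+\lambda_{d-1}+\lambda_d\leq3/d$. The numbers $D_j=\lambda_j-\lambda_{d+1-j}$, for $j\leq d/2$, are nonnegative and nonincreasing. Let $m=\lfloor p/2\rfloor$ and $n=\lceil p/2\rceil$, and let $A$ be the $m\times n$ matrix with entries $A_{ij}=D_{(i-1)n+j}$. Placing these differences on the pairs $(i,m+j)$ in \eqref{eq:Hil} shows that $\|A\|\leq2\lambda_1$.

The first row of $A$ gives $\sum_{j\leq n}D_j^2\leq\|A\|^2$. Applying $A$ to a constant vector gives $n\sum_{i\leq m}D_{in}^2\leq\|A\|^2$. By monotonicity, $\sum_{j\leq mn}D_j^2\leq8\lambda_1^2$. Let $\lambda_*$ be a median eigenvalue. Since $mn\geq2p^2/9$,
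\[
\|\rho-I/d\|_2^2\leq\sum_j(\lambda_j-\lambda_*)^2\leq\sum_{j\leq d/2}D_j^2\leq\frac d{2mn}\,8\lambda_1^2\leq\frac{162\,q}{p\,d^2}.\qedhere
\]
\end{proof}

Theorem A follows from \eqref{eq:star} and the next result.

\begin{theorem}\label{thm:SN}
Every state on $\C^p\otimes\C^q$ satisfying \eqref{eq:star} has Schmidt number at most two.
\end{theorem}

\subsection{An inequality for Schmidt number witnesses}
Call a Hermitian matrix $W$ \emph{$2$-block positive} if $W[\xi]\geq0$ for every $\xi$ of Schmidt rank at most two. A nonzero such matrix has positive trace. By the separation theorem, we must show that $\tr\rho W\geq0$ for every $2$-block positive $W$ of trace one. The random phases in the next proof are a standard device, related to the computation of the robustness of pure states in \cite{VT}.

\begin{lemma}\label{lem:G}
Let $W$ be $2$-block positive with $\tr W=1$. There is a matrix $G$ with $0\leq G\leq I/2$ and $\tr G\leq p-1$ such that
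\begin{equation}\label{eq:G}
W[v+N]+G[N]\geq0
\end{equation}
for every product vector $v$ and every vector $N$.
\end{lemma}

\begin{proof}
Write $N=\sum_{i=1}^pf_i\otimes m_i$, and let $z_1,\dots,z_p$ be independent uniform phases. The vector $v+(\sum_iz_if_i)\otimes(\sum_j\bar z_jm_j)$ has Schmidt rank at most two. Averaging over the phases gives
\begin{equation}\label{eq:phase}
W[v+N]+\sum_{i\neq j}W[f_i\otimes m_j]\geq0,
\end{equation}
and every term $W[f_i\otimes m_j]$ is nonnegative.

The matrix $R=\tr_1W$ is a state. Let $\beta$ be its largest eigenvalue, with unit eigenvector $b_0$, and put $R'=R-\beta b_0b_0^*$. We define
\[
t=\max\Big(1,2\beta-\frac1p\Big),\qquad G=\frac{p\,I\otimes(\beta b_0b_0^*+t^2R')-W}{pt+1}.
\]

Fix $N$. Choose an orthonormal basis $(e_i)$ of $\C^p$ such that $N=\sum_ie_i\otimes n_i$ with $n_i\perp b_0$ for $i\geq2$. Let $S=\operatorname{diag}(t,1,\dots,1)$ in this basis, with entries $s_i$. Every orthonormal basis $(u_i)$ gives a decomposition of $N$ with $f_i=S^{1/2}u_i$. The matrices $\sum_if_if_i^*$ and $\sum_jm_jm_j^*$ do not depend on $(u_i)$. So neither does
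\[
\Sigma=\sum_{i,j}W[f_i\otimes m_j]=\sum_{i,j}\frac{s_i}{s_j}W[e_i\otimes n_j].
\]
For a Haar random basis, $\E\sum_iu_iu_i^*Au_iu_i^*=(A+(\tr A)I)/(p+1)$. Since $f_i\otimes m_i=(S^{1/2}u_iu_i^*S^{-1/2}\otimes I)N$, the sum in \eqref{eq:phase} has expectation
\[
C_1=\frac{p\Sigma-W[N]}{p+1}.
\]
For $u_i=e_i$, that sum is at most $C_2=\Sigma-W[e_1\otimes n_1]$. Both $C_1$ and $C_2$ are therefore at least $\max(0,-W[v+N])$. The same is true of their convex combination
\[
\frac{(p+1)C_1+p(t-1)C_2}{pt+1}=\frac{p\big(t\Sigma-(t-1)W[e_1\otimes n_1]\big)-W[N]}{pt+1}.
\]
This is at most $G[N]$, because
\[
t\Sigma-(t-1)W[e_1\otimes n_1]\leq R[n_1]+t^2\sum_{j\geq2}R[n_j]\leq\sum_j(\beta b_0b_0^*+t^2R')[n_j].
\]
This proves \eqref{eq:G} and $G\geq0$.

For the upper bound, write an arbitrary vector as $u\otimes b_0+N$ with $N\in\C^p\otimes b_0^\perp$. Applying \eqref{eq:phase} with orthonormal $f_i$ shows that $W\geq-I\otimes R'$. Hence
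\[
(pt+1)G\leq I\otimes\big(p\beta b_0b_0^*+(pt^2+1)R'\big).
\]
We have $p\beta\leq(pt+1)/2$. Also $\|R'\|\leq\min(\beta,1-\beta)$, which gives $\|R'\|\leq t\|R'\|\leq1/2$. Thus $G\leq I/2$.

Finally,
\[
p-1-\tr G=\frac{p(t-1)}{pt+1}\big(p-1-p(t+1)(1-\beta)\big).
\]
This vanishes if $t=1$. If $t=1+x$ with $x>0$, it is nonnegative because
\[
p(t+1)(1-\beta)=(1+x/2)(p-1-px)\leq p-1.\qedhere
\]
\end{proof}

We now turn \eqref{eq:G} into an inequality between numbers. Let $\mu_1\leq\dots\leq\mu_d$ be the eigenvalues of $W$. Let $g_j$ be the diagonal entries of $G$ in a corresponding eigenbasis, so that $0\leq g_j\leq1/2$ and $\sum_jg_j\leq p-1$.

In this basis, let $\tau=\operatorname{diag}(r_j)$ be separable and let $H=\operatorname{diag}(w_j)$ be real. Summing \eqref{eq:G} with $N=Hv$ over a decomposition of $\tau$ into product vectors $v$ gives
\begin{equation}\label{eq:diag}
\sum_jr_j\big(\mu_j(1+w_j)^2+g_jw_j^2\big)\geq0.
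\end{equation}
Taking $\tau=I$ shows that, for each $j$, either $\mu_j+g_j>0$ or $\mu_j=g_j=0$. With the convention $0/0=0$, put
\[
\pi_j=\frac{\mu_j^2}{\mu_j+g_j},\qquad\nu_j=\frac{\mu_jg_j}{\mu_j+g_j},\qquad\gamma_j=\frac{g_j^2}{\mu_j+g_j}.
\]
Then $\mu_j=\nu_j+\pi_j$, $g_j=\nu_j+\gamma_j$ and $\nu_j^2=\pi_j\gamma_j$. Minimizing \eqref{eq:diag} over $w$ gives $\sum_jr_j\nu_j\geq0$. By the Gurvits--Barnum theorem, this holds whenever $\sum_j(r_j-1)^2\leq1$. Therefore
\begin{equation}\label{eq:nu}
\Big(\sum_j\nu_j^2\Big)^{1/2}\leq\sum_j\nu_j.
\end{equation}

\subsection{Proof of the spectral criterion}
Keep the notation above. Let
\[
J_+=\{j<d:\mu_j\geq0\},\qquad J_-=\{j<d:\mu_j<0\}.
\]
Put $\xi_j=\nu_j$ on $J_+$ and $\xi_j=-\mu_j$ on $J_-$, and set
\[
\Pi_\pm=\sum_{j\in J_\pm}\pi_j,\qquad\e=\sum_{j<d}\nu_j,\qquad Q=\sum_{j<d}\xi_j^2.
\]
Then $\mu_d>0$ and $\mu_d+\e+\Pi_++\Pi_-=1$. By \eqref{eq:nu}, $\e\geq0$.

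\begin{lemma}\label{lem:Q}
For every $\theta\in[0,1]$, we have $(1-2\theta^2)Q\leq\theta^2\mu_d+(1-\theta)^2\e$.
\end{lemma}

\begin{proof}
For $j<d$ we have $0\leq\xi_j\leq|\nu_j|$ and $\xi_j^2\leq\pi_j/2$. Together with \eqref{eq:nu} and $g_d\leq1/2$, this gives
\begin{equation}\label{eq:three}
Q\leq\e(\e+2\nu_d),\qquad\mu_d+2Q\leq1-\e,\qquad\nu_d\leq\mu_d(1-2\nu_d).
\end{equation}
We may assume that $\e>0$. Put $y=\mu_d+2Q$. The claim is that $Q\leq\theta^2y+(1-\theta)^2\e$, and the minimum of the right side is $\e y/(\e+y)$. Writing $Q=\e x$, we must therefore show that
\[
\e x(2x-1)\leq\mu_d(1-x).
\]
This is clear if $x\leq1/2$, so assume $x>1/2$. Then \eqref{eq:three} gives $\e<1/2$ and $2\nu_d\geq x-\e$.

Suppose that $x>1-\e$. The second inequality in \eqref{eq:three} gives $\mu_d<(1-\e)(1-2\e)$. The third gives $\mu_d>(1-2\e)/(4\e)\geq(1-\e)(1-2\e)$, a contradiction. So $x\leq1-\e$, and $2\nu_d\geq2x-1$. The third inequality now yields
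\[
\mu_d(1-x)\geq\frac{2x-1}4\geq(1-x)x(2x-1)\geq\e x(2x-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SN}]
By the trace rearrangement inequality, $\tr\rho W\geq\sum_j\lambda_j\mu_j$. We show that this sum is nonnegative. Put $k=p-1$. Condition \eqref{eq:star} forces $\lambda_k>0$, so we rescale the $\lambda_j$ to have $\lambda_k=1$.

Let $\Delta=1-\lambda_{d-k}\in[0,1]$, and let $h_j$ be the distance from $\lambda_j$ to $[1-\Delta,1]$. For $j\leq k$ we have $\lambda_j-\lambda_{d-j}=\Delta+h_j+h_{d-j}$. So \eqref{eq:star} implies
\begin{equation}\label{eq:star2}
4\lambda_d\geq k\Delta^2+\sum_{j<d}(2\Delta h_j+h_j^2).
\end{equation}
Set
\[
\omega=\e+\Pi_-,\quad\theta=\min(\omega,\tfrac12),\quad\eta=1-\theta,\quad z=\frac{\eta\Delta}2,\quad L=\sum_{j\in J_+}\xi_j.
\]
Then $\mu_d+\Pi_+=1-\omega$, $\sum_{J_-}\xi_j=L-\omega$ and $\sum_{J_-}|\nu_j|=L-\e$. On $J_+$ we use $\mu_j=\xi_j+\pi_j$ and $\lambda_j\pi_j\geq\lambda_d\pi_j$. This gives
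\[
\sum_j\lambda_j\mu_j\geq\lambda_d(1-\omega)+\omega-\Delta L-\sum_{j<d}h_j\xi_j.
\]
Here $\lambda_d(1-\omega)+\omega\geq\lambda_d\eta+\theta$, since $\lambda_d\leq1$. Multiply by $\eta$, insert \eqref{eq:star2}, and minimize over each $h_j\geq0$. We obtain
\begin{equation}\label{eq:lower}
\eta\sum_j\lambda_j\mu_j\geq\theta\eta+kz^2-2zL-\sum_{j<d}(\xi_j-z)_+^2.
\end{equation}

Now introduce the squares
\[
S_j=(\theta\sqrt{\pi_j}-z\sqrt{\gamma_j})^2\ \text{ on }J_+,\qquad S_j=(\eta\sqrt{\pi_j}-z\sqrt{\gamma_j})^2\ \text{ on }J_-.
\]
We have $\sum_{j<d}\gamma_j\leq k-\e$. Also $\theta^2(1-\omega)+\eta^2\omega=\theta\eta$, for either value of $\theta$. Expanding the squares,
\begin{align*}
\sum_{j<d}S_j&\leq\theta^2\Pi_++\eta^2\Pi_--2z(L-\eta\e)+z^2(k-\e)\\
&=\theta\eta+kz^2-2zL-\theta^2\mu_d-(\eta-z)^2\e.
\end{align*}
Put $u=1-z/\eta\in[1/2,1]$. Then \eqref{eq:lower} gives
\[
\eta\sum_j\lambda_j\mu_j\geq u^2(\theta^2\mu_d+\eta^2\e)+\sum_{j<d}\big(S_j-(\xi_j-z)_+^2\big).
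\]
By Lemma \ref{lem:Q}, it only remains to check that, whenever $\xi_j>z$,
\begin{equation}\label{eq:point}
(\xi_j-z)^2\leq S_j+(1-2\theta^2)u^2\xi_j^2.
\end{equation}

If $j\in J_-$, then $\xi_j<g_j\leq1/2\leq\eta$. Hence $\xi_j-z\leq u\xi_j$ and
\[
S_j=\frac{(\eta\xi_j-zg_j)^2}{g_j-\xi_j}\geq2\eta^2(\xi_j-z)^2\geq2\theta^2(\xi_j-z)^2,
\]
which proves \eqref{eq:point}. If $j\in J_+$, then $\xi_j+\gamma_j=g_j\leq1/2$, so that
\[
(1-2\theta^2)u\xi_j+2\theta(\theta\xi_j-z\gamma_j)=\xi_j-z\Big(\frac{1-2\theta^2}\eta\,\xi_j+2\theta\gamma_j\Big)\geq\xi_j-z.
\]
By the Cauchy--Schwarz inequality, the square of the left side is at most
\[
(1-2\theta^2)u^2\xi_j^2+2(\theta\xi_j-z\gamma_j)^2.
\]
The last term equals $2\gamma_jS_j\leq S_j$, and \eqref{eq:point} follows.
\end{proof}

\section{Comparison of $\APPT$ and $\ASEP$}\label{sec:compare}

The bound \eqref{eq:HS} allows us to apply Theorem \ref{thm:sep} to the whole unitary orbit of an APPT state.

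\begin{proof}[Proof of Theorem B]
Let $M=13\sqrt K$, and let $c_K=c(M)$ be given by Theorem \ref{thm:sep}. Suppose that $\rho$ is APPT and $\|d\rho-I\|\leq c_K$. For any unitary $U$, the matrix $\sigma=d(U\rho U^*)^\Gamma$ is positive semidefinite. Partial transposition preserves the Hilbert--Schmidt norm, so $\sigma\in\K(M,c_K)$ by \eqref{eq:HS}. Hence $\sigma$ is separable, and so is $U\rho U^*$. The converse holds because separable states are PPT.
\end{proof}

For $s\geq d$, the measure $\mu_{d,s}$ has density proportional to $(\det\rho)^{s-d}$ with respect to Lebesgue measure on the set of states \cite{ZS}. This density is log-concave. The set $\APPT$ is a convex body invariant under unitary conjugation. Conditioning $\mu_{d,s}$ on $\APPT$ therefore gives a log-concave, unitarily invariant measure. The next lemma shows that such a measure rarely produces outlying eigenvalues. It rests on the variance bound for radial log-concave measures, as in \cite{Bob}.

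\begin{lemma}\label{lem:shell}
Let $d\geq4$, and let $X$ be a random traceless Hermitian $d\times d$ matrix with a log-concave, unitarily invariant density. If $\|X\|_2\leq M$ almost surely, then $\E\tr X^4\leq CM^4/d$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\zeta=(X_{21},\dots,X_{d1})\in\C^{d-1}$ and $n=2d-2$. Marginals of log-concave densities are log-concave. By unitary invariance, $\zeta$ thus has a density $h(|\zeta|)$ with $h$ log-concave on $[0,\infty)$. Borell's inequality \cite{Bor} states that, for such $h$, the function
\[
t\mapsto\frac1{\Gamma(t)}\int_0^\infty r^{t-1}h(r)\,dr
\]
is log-concave on $[1,\infty)$, where $\Gamma(t)$ is Euler's function. Applying it at $t=n,n+2,n+4$ gives
\[
\E|\zeta|^4\leq\frac{(n+2)(n+3)}{n(n+1)}\big(\E|\zeta|^2\big)^2.
\]
Since $\E|\zeta|^2\leq M^2/d$, we get $\Var|\zeta|^2=O(M^4/d^3)$.

For a uniformly distributed unit vector $v$ and a fixed traceless Hermitian $X$, the moment formulas on the sphere give
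\[
\E_v\big(X[v]^4\big)=\frac{3(\tr X^2)^2+6\tr X^4}{d(d+1)(d+2)(d+3)},\qquad\Var_v\big(X^2[v]\big)=\frac{\tr X^4-(\tr X^2)^2/d}{d(d+1)}.
\]
By the first formula, $\E X_{11}^4\leq9M^4/d^4$. Hence $(X^2)_{11}=|\zeta|^2+X_{11}^2$ has variance $O(M^4/d^3)$. This variance is at least the mean of the conditional variance given the spectrum of $X$. The second formula then yields $\E\tr X^4=O(M^4/d)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\rho$ have law $\mu_{d,s}$ conditioned on $\APPT$, and put $X=d\rho-I$. By \eqref{eq:HS}, Lemma \ref{lem:shell} applies with $M=13\sqrt K$. Theorem B and Markov's inequality give
\[
\P(\rho\notin\ASEP)\leq\P(\|X\|>c_K)\leq c_K^{-4}\,\E\tr X^4\leq\frac{C_K}d.
\]
Since $\ASEP\subset\APPT$, this is the assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMRS} J. Abellanet-Vidal, G. M\"uller-Rigat, A. Rico and A. Sanpera, \emph{Bounding the entanglement of a state from its spectrum}, arXiv:2604.02420.

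\bibitem{AKW} J. Ahiable, N. B. T. Kothakonda and A. Winter, \emph{The geometry of absolute separability and other convex matrix properties from spectrum}, arXiv:2608.03390.

\bibitem{AL} J. An and S. Lee, \emph{A threshold for maximal Schmidt number from spectrum}, arXiv:2609.34255.

\bibitem{AJR} S. Arunachalam, N. Johnston and V. Russo, \emph{Is absolute separability determined by the partial transpose?}, Quantum Inf. Comput. 15 (2015), 694--720.

\bibitem{Bob} S. G. Bobkov, \emph{Spectral gap and concentration for some spherically symmetric probability measures}, Lecture Notes in Math. 1807, Springer, 2003, 37--43.

\bibitem{Bor} C. Borell, \emph{Complements of Lyapunov's inequality}, Math. Ann. 205 (1973), 323--331.

\bibitem{CNY} B. Collins, I. Nechita and D. Ye, \emph{The absolute positive partial transpose property for random induced states}, arXiv:1108.1935.

\bibitem{DS} A. De and R. Servedio, \emph{Efficient deterministic approximate counting for low-degree polynomial threshold functions}, Proc. STOC 2014.

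\bibitem{GB} L. Gurvits and H. Barnum, \emph{Largest separable balls around the maximally mixed bipartite quantum state}, Phys. Rev. A 66 (2002), 062311.

\bibitem{Hil} R. Hildebrand, \emph{Positive partial transpose from spectra}, Phys. Rev. A 76 (2007), 052325.

\bibitem{Jan} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{Joh} N. Johnston, \emph{Separability from spectrum for qubit-qudit states}, Phys. Rev. A 88 (2013), 062330.

\bibitem{JL} N. Johnston and B. Lovitz, \emph{PPT states of almost maximal Schmidt number}, arXiv:2609.11849.

\bibitem{Kane} D. Kane, \emph{A structure theorem for poorly anticoncentrated polynomials of Gaussians and applications to the study of polynomial threshold functions}, Ann. Probab. 45 (2017), 1612--1679.

\bibitem{Knill} E. Knill, \emph{Separability from spectrum}, Open Problems in Quantum Information Theory, Problem 15, 2003.

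\bibitem{Kon} T. V. Kondra, P. Barrios Hita, J. Neumann, H. Kampermann and D. Bru\ss, \emph{Fundamental limitations on entanglement extraction from purity}, arXiv:2605.29197.

\bibitem{KZ} M. Ku\'s and K. \.Zyczkowski, \emph{Geometry of entangled states}, Phys. Rev. A 63 (2001), 032307.

\bibitem{MMGM} B. Mallick, S. Mukherjee, N. Ganguly and A. S. Majumdar, \emph{Absolute Schmidt number: characterization, detection and resource-theoretic quantification}, arXiv:2604.02439.

\bibitem{TH} B. M. Terhal and P. Horodecki, \emph{Schmidt number for density matrices}, Phys. Rev. A 61 (2000), 040301.

\bibitem{Tran} A. T. Tran, \emph{Purity maxima, absolute separability, and spectral volumes of absolutely PPT states}, arXiv:2611.01492.

\bibitem{VT} G. Vidal and R. Tarrach, \emph{Robustness of entanglement}, Phys. Rev. A 59 (1999), 141--155.

\bibitem{ZS} K. \.Zyczkowski and H.-J. Sommers, \emph{Induced measures in the space of mixed quantum states}, J. Phys. A 34 (2001), 7111--7125.

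\end{thebibliography}
\end{document}
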